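# The tail empirical process and the Hill estimator of long-memory linear processes at all intermediate levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a long-memory linear process with coefficients $a_j\sim j^{-\beta}$ and innovations of tail index $\alpha$. We find the limit laws of its tail empirical process, its intermediate order statistics and its Hill estimator for every intermediate sequence $k$. Previously they were known only for $k$ close to $n$ on the logarithmic scale. The main tool is a weighted uniform reduction principle with two leading terms: the classical linear term, and a sum of independent cluster lengths. Their competition produces a sharp phase transition. At high thresholds the Hill estimator has a totally skewed $\alpha\beta$-stable limit if $\alpha\beta<2$, and a normal limit if $\alpha\beta\ge2$.

## 1. Introduction

Let
$$X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad a_j\sim j^{-\beta},$$
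where the $\varepsilon_i$ are i.i.d., centred and regularly varying with index $\alpha>1$. Put $\bar\alpha=\min(\alpha,2)$. The long-memory range is $1/\bar\alpha<\beta<1$. It contains the heavy-tailed FARIMA models, with $d=1-\beta$.

The standard estimator of $1/\alpha$ is the Hill estimator, computed from the $k$ largest of $n$ observations, where $k\to\infty$ and $k/n\to0$. We determine its limit law and that of the underlying tail empirical process.

**Known results.** Under weak dependence the limits are Gaussian with rate $\sqrt k$; see Hsing [9], Resnick and Stărică [12] and Drees [5]. The mixing-free approach of Bai and Zhang [2] needs summable coefficients. Under long memory, Kulik and Soulier [11] treated stochastic volatility models.

For long-memory linear processes, the best results I know are due to Scheffel, Oesting and Stupfler [13, 14]. They show that the centred number of exceedances of a level $u$ is asymptotically $f(u)\sum_{t\le n}X_t$, where $f$ is the density of $X_0$. They deduce $\bar\alpha$-stable limits for the Hill estimator and for extremograms. Their reduction principle requires
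$$u=o\big(n^{(1-\beta+1/\bar\alpha-\kappa_0-\delta)/(\alpha+1)}\big)$$
for some $\delta>0$ and an explicit $\kappa_0=\kappa_0(\alpha,\beta)$. Writing $k=n^\kappa$, this means roughly $\kappa>0.973$ for $(\alpha,\beta)=(1.9,0.9)$, and $\kappa>0.993$ for $(\alpha,\beta)=(3,0.6)$.

**What is new.**

1. We treat every intermediate sequence and the whole long-memory range, including the boundary cases $\alpha=2$ and $\alpha\beta=2$. Convergence holds in a weighted supremum norm.
2. We give a necessary and sufficient condition for the one-term reduction used in [13, 14]. In the two examples above, the true boundaries are $\kappa\approx0.956$ and $\kappa\approx0.557$.
3. Below the boundary we find different rates and different limit laws. We also find the limits on the boundary.

Our regularity assumptions and those of [13, 14] are not nested. Both cover Student and symmetric stable innovations, and ours do not require symmetry.

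**Method.** We use the strategy of Csörgő and Kulik [4]. One proves a reduction principle, controls the tails by a weight function, and inverts in the manner of Bahadur and Kiefer. The martingale expansion behind such principles is due to Ho and Hsing [8]; see also [10, 18].

At high levels the expansion needs a second leading term. An innovation of size $y\gg u$ keeps the process above $u$ for about $(y/u)^{1/\beta}$ steps, so cluster lengths have tail index $\alpha\beta$. Surgailis [15, 16] found this mechanism for fixed bounded functionals, where under long memory it is of lower order than the linear term. We show that it dominates at high thresholds.

## 2. Results

Write $H(x)=P(|\varepsilon|>x)$ and $h(x)=H(|x|)/(1+|x|)$. We assume the following throughout.

**(A)** $E\varepsilon=0$, and $\varepsilon$ has a density $f_\varepsilon$ with $xf_\varepsilon(\pm x)/H(x)\to\alpha p_\pm$ as $x\to\infty$. Here $\alpha>1$, $p_+>0$ and $p_++p_-=1$. The total variation of $f_\varepsilon$ on $[x,x+1]$ is at most $Ch(x)$ for all real $x$.

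**(B)** $a_0\ne0$ and $j^\beta a_j\to1$, where $1/\bar\alpha<\beta<1$.

Under (A), $H$ is regularly varying with index $-\alpha$. By the monotone density theorem, (A) holds for any centred law with balanced regularly varying tails, $p_+>0$, and a density of bounded variation that is monotone near $\pm\infty$. Any other nonzero limit in (B) can be absorbed into $\varepsilon$.

Put $\gamma=\alpha\beta>1$ and $\bar\gamma=\min(\gamma,2)$. Let $\bar F$ and $f$ be the tail function and the density of $X_0$. Let $u=u_n$ be **any** sequence such that
$$u\to\infty,\qquad k:=n\bar F(u)\to\infty .$$
Define $b=b_n$ by $nH(b)=1$. Let $d_n=b$ if $\alpha<2$, and $d_n^2=nE[\varepsilon^2;|\varepsilon|\le b]$ if $\alpha\ge2$. Set $\sigma_n=n^{1-\beta}d_n$ and
$$A_n=\frac{k\sigma_n}{nu},\qquad B_n=\begin{cases}(b/u)^{1/\beta},&\gamma<2,\\ \big(nE[(\varepsilon/u)^\alpha;u<\varepsilon\le b]\big)^{1/2},&\gamma=2,\\ \sqrt k,&\gamma>2,\end{cases}\qquad D_n=A_n+B_n.$$

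The cluster length function is $N(y)=\#\{j:a_jy>1\}$. It is bounded on $(-\infty,0]$, and $N(y)\sim y^{1/\beta}$ as $y\to\infty$. Define
$$\Delta_n(x)=\sum_{t=1}^n\big(1\{X_t>x\}-\bar F(x)\big),\qquad S_n=\sum_{t=1}^nX_t,\qquad \Gamma_n(x)=\sum_{i=1}^n\big(N(\varepsilon_i/x)-EN(\varepsilon/x)\big).$$

**Theorem 1 (two-term reduction principle).** There is $\mu=\mu(\alpha,\beta)\in(0,1/2)$ such that, for every $s_0>0$,
$$\sup_{x\ge s_0u}(x/u)^\mu\,\big|\Delta_n(x)-f(x)S_n-\Gamma_n(x)\big|=o_P(D_n).$$

To describe the limits, put
$$\nu(dy)=\alpha(p_+1_{y>0}+p_-1_{y<0})|y|^{-\alpha-1}dy,\qquad \theta=\int N\,d\nu,\qquad \varphi(t)=\frac{(1-t)_+^{1-\beta}-(-t)_+^{1-\beta}}{1-\beta}.$$
Let $\tilde\Pi$ be a compensated Poisson measure with intensity $dt\,\nu(dy)$. Define a variable $Z$ and a process $\Gamma$ as follows.

- If $\alpha<2$, let $Z=\iint\varphi(t)y\,d\tilde\Pi$, which is $\alpha$-stable. If $\alpha\ge2$, let $Z\sim\mathcal N(0,\int\varphi^2)$ be independent of $\Gamma$.
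- If $\gamma<2$, let $\Gamma(s)=s^{-1/\beta}Y$ with $Y=\int_0^1\int_0^\infty y^{1/\beta}\,d\tilde\Pi$. This $Y$ is centred, $\gamma$-stable and totally skewed to the right.
- If $\gamma=2$, let $\Gamma(s)=s^{-1/\beta}Y$ with $Y\sim\mathcal N(0,1)$.
- If $\gamma>2$, let $\Gamma$ be centred Gaussian with covariance $c(s,t)=\theta^{-1}\int N(y/s)N(y/t)\,\nu(dy)$.

**Theorem 2 (tail empirical process).** Suppose $A_n/D_n\to\lambda\in[0,1]$. Then
$$D_n^{-1}\Delta_n(us)\Rightarrow\lambda\alpha s^{-\alpha-1}Z+(1-\lambda)\Gamma(s)$$
in the norm $\sup_{s\ge s_0}s^\mu|g(s)|$, for every $s_0>0$. The limit has continuous paths.

Weak convergence is meant in the sense of [17]. Every sequence $u_n$ has subsequences along which $\lambda$ exists, so Theorem 2 describes all possible limits.

**Theorem 3 (order statistics and the Hill estimator).** Let $k\to\infty$ be integers with $k/n\to0$. Define $u(t)$ by $\bar F(u(t))=kt/n$, and let $u=u(1)$. Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics.

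(a) Uniformly for $t$ in compact subsets of $(0,\infty)$,
$$X_{(\lfloor kt\rfloor+1)}-u(t)=\frac{S_n}n+\frac{u(t)}{\alpha kt}\Gamma_n(u(t))+o_P(uD_n/k).$$

(b) Put
$$\mathrm{Hill}_n=\frac1k\sum_{i=1}^k\log\frac{X_{(i)}}{X_{(k+1)}},\qquad \chi_n=E[\log(X_0/u)\mid X_0>u].$$
If $A_n/D_n\to\lambda$, then
$$\frac k{D_n}(\mathrm{Hill}_n-\chi_n)\Rightarrow-\frac{\lambda}{\alpha+1}Z+(1-\lambda)G,\qquad G=\int_1^\infty\Gamma(s)\frac{ds}s-\frac{\Gamma(1)}\alpha .$$
Here $G=(\beta-1/\alpha)Y$ if $\gamma\le2$, and $G\sim\mathcal N(0,c(1,1)/\alpha^2)$ if $\gamma>2$.

The centring $\chi_n$ tends to $1/\alpha$. As usual, it can be replaced by $1/\alpha$ when the deterministic bias $\chi_n-1/\alpha$ is $o(D_n/k)$.

**Corollary 4 (phase transition).** The one-term reduction $\Delta_n(u)=f(u)S_n+o_P(A_n)$ holds if and only if $B_n/A_n\to0$. If $k=n^{\kappa+o(1)}$, then $\lambda=0$ for $\kappa<\kappa^*$ and $\lambda=1$ for $\kappa>\kappa^*$, where
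$$\kappa^*=\frac{\beta+1/\alpha-1/\bar\alpha}{1+1/\alpha-1/\bar\gamma}\in(0,1).$$

The limit law of the Hill estimator is therefore as follows.

| | $\kappa<\kappa^*$, rate $k^{1-1/\bar\gamma+o(1)}$ | $\kappa>\kappa^*$, rate $nu/\sigma_n$ |
|---|---|---|
| $\alpha<2$ | skewed $\alpha\beta$-stable | $\alpha$-stable |
| $\alpha\ge2$, $\alpha\beta<2$ | skewed $\alpha\beta$-stable | normal |
| $\alpha\beta\ge2$ | normal | normal |

If $\alpha\beta\le2$, no choice of $k$ gives the classical rate $\sqrt k$.

## 3. Preliminaries

Throughout, $n$ is large. Constants $C$ do not depend on $n,i,j,x$, and $\delta>0$ depends only on $\alpha,\beta$. Both may change from line to line. The exponents $r\in(1/\beta,\bar\alpha)$ and $\gamma'\in(1,\gamma)$ may be chosen freely at each use. We use Potter's bounds and Karamata's theorem from [3].

For $a_j\neq0$, let $g_j$ be the density of $a_j\varepsilon$. For $x$ bounded away from zero, Potter's bounds give
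$$g_j(x)\le C(1+j)^{-\gamma'}h(x),\qquad E\big[1+|a_j\varepsilon/x|;\ |a_j\varepsilon|>|x|\big]\le C(1+j)^{-\gamma'}H(|x|).\tag{1}$$
The von Bahr–Esseen inequality gives
$$\Big\|\sum_{l\in I}a_l\varepsilon_l\Big\|_r\le C(1+j)^{1/r-\beta}\qquad\text{for } I\subset[j,\infty).\tag{2}$$

### 3.1 Densities

We begin with an inequality of Fuk–Nagaev type [7].

**Lemma 5.** Let $\xi_0,\xi_1,\dots$ be independent and centred, with $\sum E|\xi_l|^r\le M$. For $q,y>0$,
$$P\Big(\sup_j\Big|\sum_{l\ge j}\xi_l\Big|\ge qy,\ \sup_l|\xi_l|\le y\Big)\le2e\,(M/y^r)^q .$$

*Proof.* We may take $y=1$ and $M<1$. Put $s=\log(1/M)$. For $z\le1$ we have $e^{sz}\le1+sz+e^s|z|^r$. Hence $Ee^{s\min(\xi_l,1)}\le\exp(e^sE|\xi_l|^r)$. The maximal inequality for nonnegative supermartingales gives
$$P\Big(\max_j\sum_{l=j}^L\min(\xi_l,1)\ge q\Big)\le eM^q.$$
Apply this to $\pm\xi_l$, let $L\to\infty$, and use continuity of the bound in $q$. ∎

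Let $X^{[j]}=\sum_{l<j}a_l\varepsilon_l$, with tail function $\bar F_j$ and density $f_j$. For $j=0$ we have $X^{[0]}=0$, and we set $f_0=0$.

**Lemma 6.**

(a) Let $I\subset[j,\infty)$ be an integer interval on which $a_l$ is not identically zero. The density of $\sum_{l\in I}a_l\varepsilon_l$ is at most $C(1+j)^{1-\gamma'}h(x)$ for $|x|\ge1$.

(b) As $x\to\infty$, $f(x)\sim\alpha\theta h(x)$ and $\bar F(x)\sim\theta H(x)$.

(c) For $j\ge0$, $x\ge2$ and $|w|\le x/2$,
$$|f_j(x-w)-f(x)|\le Ch(x)\min\big(1,\,|w|+(1+j)^{-\delta}\big).$$

*Proof.* (a) We may assume that $j=\min I$ and $a_j\ne0$, and we omit zero coefficients. Put $\xi_l=a_l\varepsilon_l$. Let $S^{(l)}$ be the sum of the terms other than $\xi_l$, and let $M^{(l)}$ be their largest modulus. Fix a large $q$. For $x_0\ge1$, put $y=x_0/(q+1)$ and consider $x_0\le|x|\le2x_0$.

Separate the largest summand, as in [1]. For almost every $x$, the density equals
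$$\sum_{l\in I}E\big[g_l(x-S^{(l)});\ |x-S^{(l)}|>y\vee M^{(l)}\big]+E\big[g_j(x-S^{(j)});\ |x-S^{(j)}|\vee M^{(j)}\le y\big].$$
By (1), the $l$-th integrand in the sum is at most $C(1+l)^{-\gamma'}h(x)$. In the last term, $|S^{(j)}|\ge qy$ and $\|g_j\|_\infty\le C(1+j)^\beta$. By Lemma 5, for $q$ large this term is at most
$$C(1+j)^\beta\big((1+j)^{1-r\beta}x_0^{-r}\big)^q\le C(1+j)^{1-\gamma}x_0^{-\alpha-2}.$$
This proves (a).

(b) Take $I=[0,\infty)$, divide the same formula by $h(x)$, and let $x\to\infty$. By bounded convergence, the $l$-th term tends to $\alpha(p_+(a_l)_+^\alpha+p_-(a_l)_-^\alpha)$. These limits sum to $\alpha\theta$, and the bounds above justify summing. Since $f$ is continuous, no exceptional null set remains. Integration gives the claim for $\bar F$.

(c) The bound $Ch(x)$ follows from (a), so we may assume that $j$ exceeds a fixed constant. Then $f_j=g_0*\tilde g$, where $\tilde g$ is the density of $\sum_{1\le l<j}\xi_l$. This density is bounded uniformly in $j$, so $\tilde g\le Ch$ by (a). The variation bound in (A) now shows that $f_j$ is absolutely continuous, with
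$$|f_j'(x)|\le C\sum_{l\in\mathbb Z}h(l)h(x-l)\le Ch(x).$$
Thus $|f_j(x-w)-f_j(x)|\le C|w|h(x)$ for $|w|\le x/2$.

Next, $f(x)=Ef_j(x-W)$ with $W=\sum_{l\ge j}\xi_l$. Split according to whether $|W|\le x/2$, and on the complement apply (a) to the density of $W$. This gives
$$|f(x)-f_j(x)|\le Ch(x)\big(E|W|+j^{1-\gamma'}\big).$$
Now use (2). ∎

In particular, $k\asymp nH(u)$ and $A_n\asymp h(u)\sigma_n$. The uniform convergence theorem for regularly varying functions gives, for $\mu<1$,
$$\sup_{s\ge s_0}s^\mu\Big|\frac{\sigma_nf(us)}{A_n}-\alpha s^{-\alpha-1}\Big|\to0.\tag{3}$$

### 3.2 The scales

Put
$$m=(b/u)^{1/\beta},\qquad \psi(x)=\min(x^2,|x|),\qquad \Lambda(y)=(|y|/u)^{1/\beta}1\{|y|>c_0u\},$$
where $0<c_0\le1/(4\max|a_j|)$ is fixed. Since $|a_j|\le C(1+j)^{-\beta}$ and $\beta<1$,
$$\sum_j(1+|a_jy|/u)\,1\{|a_jy|>u/4\}\le C\Lambda(y).\tag{4}$$

From $k\asymp H(u)/H(b)$ we get $b/u=k^{1/\alpha+o(1)}$. Karamata's theorem then gives
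$$B_n=k^{1/\bar\gamma+o(1)},\qquad \sqrt k+m\le CB_n,$$
with $m=o(B_n)$ if $\gamma\ge2$, and $k=o(B_n^2)$ if $\gamma\le2$. For $M\ge1$ it also gives
$$nE[\Lambda(\varepsilon)^2;|\varepsilon|\le Mb]\le CM^{2/\beta}B_n^2,\qquad nE[\Lambda(\varepsilon);|\varepsilon|>Mb]\le CM^{-\delta}m.\tag{5}$$
In particular, $nE\psi(\Lambda(\varepsilon)/B_n)\le C$.

To check the boundary case $\gamma=2$, write $L(y)=y^\alpha H(y)$. Then $B_n^2$, $k$ and $m^2$ are of the order of $nu^{-\alpha}$ times $\int_u^bL(y)\,dy/y$, $L(u)$ and $L(b)$ respectively. The integral dominates the other two because $L$ is slowly varying and $b/u\to\infty$.

Similarly, $d_n=n^{1/\bar\alpha+o(1)}$, and $b=o(d_n)$ if $\alpha\ge2$. It follows that $D_n=o(k)$.

Put $v=\sqrt u$ and $\zeta=\max(1/v,1/k)$. We claim that
$$\zeta B_n\le Ck^{-\delta}D_n.\tag{6}$$
Since $\bar\gamma\ge\bar\alpha\beta$,
$$1-\beta+1/\bar\alpha-1/\bar\gamma\ \ge\ (1-\beta)\big(1-1/(\bar\alpha\beta)\big)>0.\tag{7}$$
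So there is $\eta>0$ such that $u\le n^\eta$ implies $A_n\ge n^\delta B_n$. If instead $u>n^\eta$, then $\zeta\le k^{-\delta}$. This proves (6).

Boundary terms are controlled as follows. Since $2-\bar\gamma<1/\bar\gamma$, for $\gamma'$ slightly below $\bar\gamma$ we have
$$H(u)\sum_j\min(j,n)(1+j)^{-\gamma'}\le Ckn^{1-\gamma'}\le Ck^{2-\gamma'}=O(k^{-\delta}B_n).\tag{8}$$

For $i\le n$, put $J_i=\{j\ge0:1\le i+j\le n\}$. Then $S_n=\sum_{i\le n}c_{ni}\varepsilon_i$, where
$$c_{ni}=\sum_{j\in J_i}a_j,\qquad |c_{ni}|\le Cn^{1-\beta}(1+|i|/n)^{-\beta}.$$
The function $z\mapsto E\psi(\varepsilon/z)$ is regularly varying with index $-\bar\alpha$, and it is $O(1/n)$ at $z=d_n$. Hence
$$E\psi(c_{ni}\varepsilon/\sigma_n)\le Cn^{-1}(1+|i|/n)^{-r\beta}.\tag{9}$$
Split each summand of $S_n/\sigma_n$ at modulus one, and bound the two centred parts in $L^2$ and $L^1$. This shows that $S_n=O_P(\sigma_n)$. It also shows that the contribution of $i\le-Tn$ to $S_n/\sigma_n$ tends to zero in $L^1$ as $T\to\infty$, uniformly in $n$.

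### 3.3 Two maximal inequalities

Let $\{\phi_x\}$ be nonnegative functions that are monotone in $x$, with envelope $\Phi$. Their subgraphs are linearly ordered, so they form a VC class of index at most two. By [17, Theorems 2.6.7 and 2.14.1] and the triangle inequality,
$$E\sup_x\Big|\sum_{i=1}^n\big(\phi_x(\varepsilon_i)-E\phi_x(\varepsilon)\big)\Big|\le C\min\Big(nE\Phi(\varepsilon),\ \sqrt{nE\Phi(\varepsilon)^2}\Big).\tag{10}$$

Let $\mathcal F_i=\sigma(\varepsilon_l:l\le i)$. For an $\mathcal F_i$-measurable $\xi_i$, write $\langle\xi_i\rangle=\xi_i-E[\xi_i|\mathcal F_{i-1}]$.

Let $\mathcal X$ be a set of at most $k^2$ points. Call an adapted array $(\xi_i(x))_{i\le n,\,x\in\mathcal X}$ *small* if $|\xi_i(x)|\le U_i+V_i(x)$ for nonnegative adapted arrays such that, for some constants $\omega_n\to0$,
$$\sum_iEU_i\to0,\qquad V_i(x)\le\omega_n,\qquad\max_x\sum_iE[V_i(x)^2|\mathcal F_{i-1}]=O_P(k^{-\delta}).$$

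Finite sums of small arrays are small. An array is also small if it has an adapted envelope $T_i$, not depending on $x$, with $\sum_i E\psi(T_i)=O(k^{-\delta})$. To see this, take $U_i=T_i1\{T_i>k^{-\delta/2}\}\le k^{\delta/2}\psi(T_i)$ and $V_i=T_i-U_i$.

**Lemma 7.** For a small array, $\max_x|\sum_{i=-L}^n\langle\xi_i(x)\rangle|\to0$ in probability, uniformly in $L$.

*Proof.* Let $\xi_i'(x)$ be $\xi_i(x)$ clipped to $[-V_i(x),V_i(x)]$. Replacing $\xi$ by $\xi'$ changes the maximum by at most $2\sum EU_i$ in $L^1$.

Freedman's inequality [6] states that a martingale $M$ with increments bounded by $c$ and predictable variation $\mathcal V$ satisfies
$$P(|M|\ge t,\ \mathcal V\le a)\le2\big(ea/(ct)\big)^{t/c}.$$
We may assume $\omega_n\ge k^{-\delta/4}$. Take $a=k^{-\delta/2}$ and $c=2\omega_n$. For fixed $t>0$, the bound is smaller than every negative power of $k$. With probability tending to one, $\mathcal V\le a$ for all $x\in\mathcal X$. A union bound finishes the proof. ∎

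## 4. Proof of Theorem 1

Replacing $u$ by $s_0u$ changes $A_n$ and $B_n$ by bounded factors, so we take $s_0=1$. Let $\mathcal X$ consist of the points $u(1+1/k)^l$, $l\ge0$, up to the first one exceeding $b$. Then $|\mathcal X|\le k^2$, and $x/u\le k$ on $\mathcal X$.

Call an array *negligible* if its product with $(x/u)^\mu/D_n$ is small for all sufficiently small $\mu>0$. Since the weight is at most $k^\mu$, it suffices that the array has an envelope $T_i$ with
$$\sum_iE\psi(T_i/D_n)=O(k^{-\delta}).\tag{11}$$
In checking (11) we may replace $\psi(x)$ by $|x|^p$ for any $p\in[1,2]$.

### Step 0. Martingale decomposition

Put
$$z_{ij}=a_j\varepsilon_i,\qquad W_{ij}=\sum_{l>j}a_l\varepsilon_{i+j-l},$$
$$K_{ij}(x)=\bar F_j(x-W_{ij}-z_{ij})-\bar F_j(x-W_{ij}),\qquad e_{ij}(x)=K_{ij}(x)-f(x)z_{ij}-1\{z_{ij}>x\}.$$
The variable $W_{ij}$ is $\mathcal F_{i-1}$-measurable, and
$$\langle K_{ij}(x)\rangle=P(X_{i+j}>x|\mathcal F_i)-P(X_{i+j}>x|\mathcal F_{i-1}).$$
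By telescoping and reverse martingale convergence,
$$\Delta_n(x)-f(x)S_n-\Gamma_n(x)=\sum_{i\le n}\Big\langle\sum_{j\in J_i}e_{ij}(x)\Big\rangle+R_n(x).\tag{12}$$

The remainder $R_n$ is a signed sum of the terms $\langle1\{z_{ij}>x\}\rangle$ for which exactly one of $i$ and $i+j$ lies in $[1,n]$. For each $j$ there are $2\min(j,n)$ such terms. By (1) and (8), $E\sup_{x\ge u}|R_n(x)|=O(k^{-\delta}B_n)$, so $R_n$ can be discarded on $\mathcal X$.

Omitting indices, write $e=e^{(1)}+e^{(2)}+e^{(3)}$, where
$$\begin{aligned}e^{(1)}&=e\,1\{|z|>u/4\},\\ e^{(2)}&=\big(K1\{|W|\le u/4\}-f(x)z\big)1\{|z|\le u/4\},\\ e^{(3)}&=K\,1\{|W|>u/4,\ |z|\le u/4\}.\end{aligned}$$

### Step 1. Time spent by one cluster near the level

Put $Q(y)=\#\{j:|a_jy-1|\le\zeta\}$. We show that the array $Q(\varepsilon_i/x)$, $1\le i\le n$, is negligible.

For $\mu<1/2$ we have $(x/u)^\mu Q(y/x)\le C\Lambda(y)$. For $M\ge1$, take
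$$U_i=C\Lambda(\varepsilon_i)1\{|\varepsilon_i|>Mb\}/D_n,\qquad V_i(x)=(x/u)^\mu Q(\varepsilon_i/x)1\{|\varepsilon_i|\le Mb\}/D_n.$$
By (5), $\sum EU_i\le CM^{-\delta}$.

For fixed $\eta\in(0,1/2)$ and large $n$,
$$Q(y)\le N\big(y/(1-\eta)\big)-N\big(y/(1+\eta)\big)\le C\eta|y|^{1/\beta}+C_\eta .$$
Thus $V_i(x)\le(C\eta M^{1/\beta}m+C_\eta k^\mu)/D_n$. Since $\eta$ is arbitrary, $V_i(x)\to0$ uniformly for each fixed $M$.

By (A), the event $\{|a_j\varepsilon/x-1|\le\zeta\}$ has at most $C\zeta$ times the probability of the event $\{1/3<|a_j\varepsilon|/x\le1/2\}$. The values of $\Lambda(\varepsilon)$ on these two events are comparable, and $|\varepsilon|$ is smaller on the second. Summing over $j$ and using (4) and (5),
$$nE[Q(\varepsilon/x)^2;|\varepsilon|\le Mb]\le CnE[\Lambda(\varepsilon)Q(\varepsilon/x);|\varepsilon|\le Mb]\le C\zeta M^{2/\beta}B_n^2 .$$
The claim follows from (6) by letting $M=M_n\to\infty$ slowly enough.

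### Step 2. Large innovations

We have $|e^{(1)}|\le C(1+|z|/u)1\{|z|>u/4\}$. By (1) and (8), the indices $i\le0$ satisfy (11) with $p=1$.

Now let $i\ge1$. Let $\pi_{ij}$ be the function $w\mapsto P(|X^{[j]}+w|>v)$ evaluated at $W_{ij}$. It is independent of $\varepsilon_i$, and $E\pi_{ij}\le C/v$ by (2). For $x\ge u$,
$$|K_{ij}(x)-1\{z_{ij}>x\}|\le1\{|z_{ij}-x|\le v\}+2\pi_{ij}.$$
Since $v\le\zeta x$, it follows that
$$\sum_j|e^{(1)}_{ij}(x)|\le Q(\varepsilon_i/x)+T_i,\qquad T_i=\sum_j\big(2\pi_{ij}+Ch(u)|z_{ij}|\big)1\{|z_{ij}|>u/4\}.$$
By (4) and $H(u)\le C/u$, we have $T_i\le C\Lambda(\varepsilon_i)$ and $E[T_i|\varepsilon_i]\le C\zeta\Lambda(\varepsilon_i)$. Therefore, by (5) and (6),
$$\sum_{i=1}^nE\psi(T_i/D_n)\le C\,\frac{\zeta B_n}{D_n}\,nE\psi(\Lambda(\varepsilon)/B_n)=O(k^{-\delta}).$$
Together with Step 1, this shows that $\sum_{j\in J_i}e^{(1)}_{ij}$ is negligible.

### Step 3. The linear region

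If $|z|,|W|\le u/4$, then $K=\int_0^zf_j(x-W-t)\,dt$. Lemma 6(c) gives
$$|e^{(2)}|\le Ch(u)|z|\min\big(1,\,|z|+|W|+(1+j)^{-\delta}\big).$$
This also holds when $|W|>u/4$, because the minimum then equals one. Fix $\tau\in(0,1)$ with $\beta(1+\tau)<1$. Then
$$|e^{(2)}|\le Ch(u)\Big(|z|^{1+\tau}+|z|\big(|W|+(1+j)^{-\delta}\big)\Big).\tag{13}$$

Suppose that $\|\xi_{ij}\|_p\le C(1+j)^{-c}$, where $1/p<c<1$. Then $\|\sum_{j\in J_i}\xi_{ij}\|_p\le Cn^{1-c}(1+|i|/n)^{-c}$, and so
$$\Big(\sum_iE\Big|\sum_{j\in J_i}\xi_{ij}\Big|^p\Big)^{1/p}\le Cn^{1-c+1/p}.$$
We apply this to the two terms of (13), with $r$ close to $\bar\alpha$.

- For the first term, take $p=r/(1+\tau)$ and $c=\beta(1+\tau)$.
- For the second, take $p=r$ and $c=\beta+\delta_1$, with $\delta_1>0$ small and independent of $r$. This is allowed by (2) and the independence of $z_{ij}$ and $W_{ij}$.

In both cases $c-1/p>\beta-1/\bar\alpha$ once $r$ is close enough to $\bar\alpha$. Since $A_n=h(u)n^{1-\beta+1/\bar\alpha+o(1)}$, condition (11) holds. So $\sum_{j\in J_i}e_{ij}^{(2)}$ is negligible.

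### Step 4. A large contribution from the past

Put $T_{ij}=\min(1,|z_{ij}|)1\{|W_{ij}|>u/4\}$. For $j\ge1$ we have $\|f_j\|_\infty\le\|g_0\|_\infty$, and hence $|e^{(3)}_{ij}|\le CT_{ij}$. By independence and Lemma 6(a),
$$nET_{ij}^2\le Ck(1+j)^{1-\gamma'-r\beta}\le Ck(1+j)^{-\gamma-2\rho}\tag{14}$$
for some $\rho>0$. Here we used $r\beta>1$ and took $\gamma'$ close to $\gamma$. If $\gamma<2$, we also take $\rho<1-\gamma/2$.

Put $j_1=k^\eta$ and $j_2=k^{(1+\rho)/\gamma}$, where $\eta\in(0,1/\gamma)$ is a small constant chosen in (iii).

**(i) Lags $j>j_2$.** Put $y=u/(4q)$, with $q$ large and fixed. Consider the event that $|a_l\varepsilon_{t-l}|>y$ for some $t\in[1,n]$ and $l>j_2$. An innovation $\varepsilon_i$ occurs here only with lags $l\ge\max(j_2,1-i)$, and at most $n$ of the relevant indices satisfy $1-i\le j_2$. A union bound over $i$ shows that the event has probability at most
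$$CH(u)\big(nj_2^{-\gamma'}+1\big).$$
This tends to zero when $\gamma'>\gamma/(1+\rho)$.

Now apply Lemma 5 for each $t=i+j\in[1,n]$:
$$P\big(|W_{ij}|>u/4\text{ for some }i\text{ and some }j\in J_i\text{ with }j>j_2\big)\le o(1)+Cn\big(j_2^{1-r\beta}u^{-r}\big)^q .$$
Since $n\le Cku^{\alpha+1}$, this tends to zero for large $q$. The variable $\langle e^{(3)}_{ij}(x)\rangle$ vanishes outside the $\mathcal F_{i-1}$-measurable event $\{|W_{ij}|>u/4\}$. So, with probability tending to one, all these terms vanish in (12).

**(ii) Lags $j_1<j\le j_2$.** Each $j$ belongs to exactly $n$ of the sets $J_i$. Minkowski's inequality and (14) give
$$\Big(\sum_iE\Big(\sum_{j\in J_i,\ j_1<j\le j_2}T_{ij}\Big)^2\Big)^{1/2}\le C\sqrt k\sum_{j_1<j\le j_2}j^{-\gamma/2-\rho}\le\begin{cases}Ck^{1/2-\eta\rho},&\gamma\ge2,\\Ck^{1/\gamma-\rho/2},&\gamma<2.\end{cases}$$
This is $O(k^{-\delta}B_n)$, so (11) holds.

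**(iii) Lags $j\le j_1$.** Since $P(|X^{[j]}|>v)\le C/v$,
$$|e^{(3)}_{ij}(x)|\le1\{|W_{ij}-x|\le2v\}+\big(C/v+1\{|z_{ij}|>v\}\big)1\{|W_{ij}|>u/4\}.\tag{15}$$
Let $T_i$ be the sum of the second term over $j\in J_i$ with $j\le j_1$. Then
$$\sum_iET_i^2\le Cj_1^2k/v\le Ck^{2\eta}\zeta B_n^2.$$
By (6), condition (11) holds if $\eta$ is small.

For the first term in (15), we claim that, uniformly in $j$,
$$E\sup_{x\ge u}\sum_{i:\,j\in J_i}1\{|W_{ij}-x|\le2v\}\le C\big(k/v+k^{1-\delta}\big).\tag{16}$$
Write $W_{ij}=\sum_{l>j}\xi_{il}$ with $\xi_{il}=a_l\varepsilon_{i+j-l}$, and put $y=u/(2q)$. Call $i$ *exceptional* if one of the following holds:

- $W_{ij}>u/2$, and $|\xi_{il}|\le y$ for all $l$;
- for some $l$, both $|\xi_{il}|>y$ and $|W_{ij}-\xi_{il}|>v$.

By Lemma 5, the first event has probability at most $Cu^{-rq}$. By independence, (1) and (2), the second has probability at most $CH(u)/v$. For large $q$, the expected number of exceptional indices is therefore at most $Ck/v$.

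If $i$ is not exceptional and $x\ge u$, then $|W_{ij}-x|\le2v$ forces $|\xi_{il}-x|\le3v$ for some $l$. For fixed $l$, the $n$ variables $\xi_{il}$ are i.i.d. Put $k_l=k(1+l)^{-\gamma'}$. By (1), the expected number of them in $[x-3v,x+3v]$ is at most $Ck_lv/u=Ck_l/v$. Applying (10) to the indicators of half-lines above $u/2$ gives
$$E\sup_{x\ge u}\#\{i:|\xi_{il}-x|\le3v\}\le Ck_l/v+C\min(k_l,\sqrt{k_l}).$$
The minimum is at most $k_l^\vartheta$, where we fix $\vartheta$ with $\max(1/2,1/\gamma')<\vartheta<1$. Summing over $l$ proves (16).

Now put
$$V_i(x)=(x/u)^\mu D_n^{-1}\sum_{j\in J_i,\ j\le j_1}1\{|W_{ij}-x|\le2v\}.$$
This variable is $\mathcal F_{i-1}$-measurable and at most $Ck^{\mu+\eta-1/2}$. By (16),
$$E\max_x\sum_iV_i(x)^2\le Ck^{2\mu+2\eta}\big(k/v+k^{1-\delta}\big)/D_n^2.$$
By (6), this is bounded by a negative power of $k$ when $\eta$ and $\mu$ are small. So the first term of (15) is negligible too.

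Steps 2–4 and Lemma 7, applied to (12), prove the theorem with the supremum restricted to $\mathcal X$.

### Step 5. Points outside the grid

Let $x<x'$ be consecutive grid points. By (1) and Lemma 6,
$$n\big(\bar F(x)-\bar F(x')\big)\le C,\qquad nE\big[N(\varepsilon/x)-N(\varepsilon/x')\big]\le C.\tag{17}$$
Also $0\le N(\varepsilon_i/x)-N(\varepsilon_i/x')\le Q(\varepsilon_i/x)$. By Step 1, Lemma 7, (17) and monotonicity, the oscillation of $\Gamma_n$ on $[x,x']$, multiplied by $(x/u)^\mu$, is $o_P(D_n)$ uniformly over the cells.

The same is true of $f(\cdot)S_n$, by (3) and $S_n=O_P(\sigma_n)$. By the result on the grid, it is then true of the increments $\Delta_n(x)-\Delta_n(x')$. Monotonicity and (17) extend this to the oscillation of $\Delta_n$ on each cell.

It remains to treat $x\ge b$. For $l\ge0$,
$$E\sup_{x\ge2^lb}\big(|\Delta_n(x)|+|\Gamma_n(x)|\big)\le CnH(2^lb)\le C2^{-l}.$$
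Summing over dyadic blocks, the weighted supremum of these two terms over $x\ge b$ is $O_P(k^\mu)=o_P(D_n)$. The weighted supremum of $f(x)S_n$ over $x\ge b$ is $o_P(A_n)$ by (3), because $b/u\to\infty$. ∎

## 5. The limit theorems

### Proof of Theorem 2

By Theorem 1 and (3), it suffices to prove
$$\big(S_n/\sigma_n,\ \Gamma_n(u\,\cdot)/B_n\big)\Rightarrow(Z,\Gamma).\tag{18}$$
Both components are sums of independent terms.

**Reduction to compact intervals.** With $c_0$ small enough, $N(y/(us))\le Cs^{-1/\beta}\Lambda(y)$ for all $s\ge s_0$. Split at $|\varepsilon_i|=b$ and use (10) and (5). This gives
$$E\sup_{s\ge S}|\Gamma_n(us)|\le CS^{-1/\beta}B_n.$$
Summing over dyadic blocks, the weighted supremum over $s\ge S$ has expectation at most $CS^{\mu-1/\beta}B_n$. It is therefore enough to prove (18) on compact intervals of $s$.

**The linear term.** By (9) we may restrict $S_n$ to $i>-Tn$ and let $T\to\infty$ at the end. On this range, $n^{\beta-1}c_{ni}-\varphi(i/n)\to0$ uniformly.

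Suppose $\alpha\ge2$. Removing the innovations with $|\varepsilon_i|>b$ and recentring costs $O(n^{1-\beta}b)=o(\sigma_n)$ in $L^1$. The remaining summands are uniformly $o(\sigma_n)$, and their total variance is asymptotic to $\sigma_n^2\int_{-T}^1\varphi^2$. Hence $S_n/\sigma_n\Rightarrow\mathcal N(0,\int\varphi^2)$.

**The case $\gamma<2$.** Fix $\eta>0$. By (10) and Karamata's theorem, the innovations with $|\varepsilon_i|\le\eta b$ contribute at most $C\eta^{1/\beta-\alpha/2}$ to the expected supremum of $|\Gamma_n(us)|/B_n$, for large $n$. For $|y|>\eta b$, uniformly for $s$ in a compact interval,
$$N(y/(us))=s^{-1/\beta}(y/u)_+^{1/\beta}+o(\Lambda(y)).$$
Moreover, $nE[\Lambda(\varepsilon);|\varepsilon|>\eta b]=O(B_n)$.

The point processes $\sum_i\delta_{(i/n,\,\varepsilon_i/b)}$ converge to a Poisson process with intensity $dt\,\nu(dy)$, and the means of the sums over $|\varepsilon_i|>\eta b$ converge by Karamata's theorem. Letting $n\to\infty$ and then $\eta\to0$ gives $\Gamma_n(us)/B_n\Rightarrow s^{-1/\beta}Y$.

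If $\alpha<2$, the same argument applies jointly to $S_n/\sigma_n$, whose part with $|\varepsilon_i|\le\eta b$ has variance $O(\eta^{2-\alpha})$. This proves (18).

If $\alpha\ge2$, every subsequential limit of $(S_n/\sigma_n,\Gamma_n(u)/B_n)$ is infinitely divisible, being the limit of a null array. Its first marginal is Gaussian, so its Lévy measure lies on the second axis. Its second marginal has no Gaussian part, so its Gaussian part lies on the first axis. The two coordinates are therefore independent, and (18) follows.

**The case $\gamma\ge2$.** Here $\alpha>2$. By (5), removing the innovations with $|\varepsilon_i|>b$ from $\Gamma_n$ costs $O(m)=o(B_n)$ in $L^1$. What remains of $\Gamma_n(us)/B_n$ is the empirical process of the $\varepsilon_i$ indexed by
$$\phi_{n,s}(y)=\sqrt n\,N(y/(us))\,1\{|y|\le b\}/B_n.$$
The envelope of these functions has bounded second moment and is uniformly $o(\sqrt n)$. Also $E\phi_{n,s}(\varepsilon)=O(\sqrt{k/n})\to0$.

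If $\gamma>2$, then $E\phi_{n,s}\phi_{n,t}\to c(s,t)$. This follows by dominated convergence in
$$\sum_{j,l}P\big(a_j\varepsilon>us,\ a_l\varepsilon>ut,\ |\varepsilon|\le b\big)/\bar F(u),$$
whose terms are at most $C(1+\max(j,l))^{-\gamma'}$ with $\gamma'>2$.

If $\gamma=2$, then for fixed $M$ the region $\varepsilon\le Mu$ contributes $O(k/B_n^2)=o(1)$ to $E\phi_{n,s}\phi_{n,t}$. Since $N(y)\sim y^{1/\beta}$ and $2/\beta=\alpha$, we get $E\phi_{n,s}\phi_{n,t}\to(st)^{-1/\beta}$.

In both cases these moments are monotone in $s$ and $t$ and their limit is continuous, so the convergence is locally uniform. Thus we have VC classes of bounded index, a Lindeberg envelope, asymptotic $L^2$-equicontinuity and convergent covariances. By [17, Theorem 2.11.22], the process converges to the continuous Gaussian process $\Gamma$.

Finally,
$$|E[\varepsilon\,\phi_{n,s}(\varepsilon)]|\le C\big(E[\varepsilon^2;|\varepsilon|>c_0u]\big)^{1/2}\to0.$$
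So the covariances with $S_n/\sigma_n$ vanish in the limit. The multivariate Lindeberg theorem gives (18) with independent components. ∎

### Proof of Theorem 3

By passing to subsequences, we may assume in (a) as well that $\lambda$ exists. Almost surely the sample has no ties, because $a_0\neq0$ and $\varepsilon$ has a density.

(a) Put $\hat u(t)=X_{(\lfloor kt\rfloor+1)}$. Since $D_n=o(k)$, Theorem 2 gives $k^{-1}\#\{i\le n:X_i>us\}\to s^{-\alpha}$ locally uniformly in probability. Hence $\hat u(t)/u(t)\to1$ locally uniformly in probability.

Exactly $\lfloor kt\rfloor$ observations exceed $\hat u(t)$. By Lemma 6(b),
$$\Delta_n(\hat u(t))=n\int_{u(t)}^{\hat u(t)}f(x)\,dx+O(1)=\frac{\alpha kt}{u(t)}\big(\hat u(t)-u(t)\big)(1+o_P(1))+O(1).$$
The limit in Theorem 2 is continuous, so $\Delta_n(\hat u(t))=\Delta_n(u(t))+o_P(D_n)$. Therefore
$$\hat u(t)-u(t)=\frac{u(t)}{\alpha kt}\Delta_n(u(t))+o_P(uD_n/k).\tag{19}$$
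Now insert Theorem 1 and use $nf(u(t))\sim\alpha kt/u(t)$.

(b) We have
$$k\,\mathrm{Hill}_n=\int_{\hat u(1)}^\infty\#\{i\le n:X_i>x\}\frac{dx}x,\qquad k\chi_n=\int_u^\infty n\bar F(x)\frac{dx}x .$$
For $x$ between $u$ and $\hat u(1)$, the count differs from $k$ by at most $|\Delta_n(u)|=o_P(k)$. Hence, by (19),
$$k(\mathrm{Hill}_n-\chi_n)=\int_1^\infty\Delta_n(us)\frac{ds}s-\frac{\Delta_n(u)}\alpha+o_P(D_n).$$
The functional $g\mapsto\int_1^\infty g(s)\,ds/s-g(1)/\alpha$ is continuous in the weighted norm, so Theorem 2 applies. The functional sends $\alpha s^{-\alpha-1}$ to $-1/(\alpha+1)$, and $s^{-1/\beta}$ to $\beta-1/\alpha$.

It remains to compute the variance of $G$ when $\gamma>2$. It equals
$$\theta^{-1}\sum_{j,l}\int_{\{a_jy>1,\ a_ly>1\}}\big(\log(a_jy)-1/\alpha\big)\big(\log(a_ly)-1/\alpha\big)\,\nu(dy).$$
Under $\nu$ conditioned on the domain of integration, the smaller logarithm is exponential with mean $1/\alpha$, and the two logarithms differ by a constant. So each integral equals $\alpha^{-2}\nu(a_jy>1,\,a_ly>1)$. Summing gives $c(1,1)/\alpha^2$. ∎

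### Proof of Corollary 4

By Theorem 1, $\Delta_n(u)-f(u)S_n=\Gamma_n(u)+o_P(A_n+B_n)$. By (18), $\Gamma_n(u)/B_n$ has a nondegenerate limit. Hence the difference is $o_P(A_n)$ if and only if $B_n/A_n\to0$.

If $k=n^{\kappa+o(1)}$, then $u=n^{(1-\kappa)/\alpha+o(1)}$, and so
$$A_n/B_n=n^{(\kappa-\kappa^*)(1+1/\alpha-1/\bar\gamma)+o(1)}.$$
Clearly $\kappa^*>0$, and $\kappa^*<1$ is inequality (7). ∎
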